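\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle} \def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An energy proof of the Strauss conjecture on hyperbolic space]
{An energy proof of the Strauss conjecture on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sire, Sogge and Wang deduced from weighted Strichartz estimates that the shifted wave equation on $\Hn$, with nonlinearity $c|u|^p$ or $c|u|^{p-1}u$, has global solutions for small data whenever $1<p\le 1+\frac4{n-1}$. We give a short proof that uses no decay estimate and no Fourier analysis. It rests on conservation of energy and on the Poincar\'e--Sobolev inequality, which we derive from the Euclidean $L^1$ Sobolev inequality by integrating by parts twice. The proof gives global weak solutions for all $1<p\le 1+\frac4{n-2}$. It extends to complete, simply connected manifolds with sectional curvature at most $-1$, and so answers, for these powers, a question of the same authors.
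\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small solutions of semilinear wave equations on hyperbolic space exist globally for powers arbitrarily close to $1$. This is usually explained by the fast decay of linear waves. The purpose of this paper is to show that it already follows from conservation of energy.

Let $n\ge2$ and $\rho=(n-1)/2$, and let $(M,g)$ be a complete Riemannian manifold of dimension $n$. We study the Cauchy problem
\begin{equation}\label{eq-nlw}
\begin{cases}
(\pt^2-\Delta_g-\rho^2)u=F(u), & (t,x)\in\R\times M,\\
u(0)=\ep u_0,\quad \pt u(0)=\ep u_1, & u_0,u_1\in C_0^\infty(M).
\end{cases}
\end{equation}
All functions are real valued, and for some $p>1$ and $A>0$,
\begin{equation}\label{eq-F}
F\in C^1(\R),\qquad |F(u)|\le A|u|^p.
\end{equation}
The main case is $M=\Hn$. There the spectrum of $-\Delta_g-\rho^2$ is $[0,\infty)$, so \eqref{eq-nlw} is the counterpart of the massless wave equation on $\R^n$.

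For the Euclidean equation with $F(u)=|u|^p$, small data can lead to blow-up unless $p$ exceeds the positive root of $(n-1)p^2-(n+1)p-2=0$. This threshold was found by John \cite{John} for $n=3$ and conjectured by Strauss \cite{Strauss} in general. Georgiev, Lindblad and Sogge \cite{GLS} and Tataru \cite{Tataru} used weighted Strichartz estimates to prove global existence from the threshold up to the conformal power $p_{\rm conf}=1+4/(n-1)$.

On $\Hn$ there is no such threshold. After earlier work of Fontaine \cite{Fontaine} and Anker, Pierfelice and Vallarino \cite{APV}, Sire, Sogge and Wang \cite[Theorem 1.4]{SSW} proved the following. \emph{If $1<p\le p_{\rm conf}$ and $F(u)=c|u|^p$ or $c|u|^{p-1}u$, then for any $u_0,u_1\in C_0^\infty(\Hn)$ the problem \eqref{eq-nlw} has a global weak solution for all sufficiently small $\ep>0$.} They transfer the equation to Minkowski space and iterate with the estimates of \cite{GLS,Tataru}. One can use instead the Strichartz estimates of \cite{APV}, or Tataru's dispersive estimates, whose proof was simplified in \cite{SSW} for $n=3$ and by Wang and Zhang \cite{WZ} in general. Each of these routes passes through oscillatory kernel bounds and complex interpolation. Dai and Wang \cite{DW} recently gave a proof by local energy estimates, for radial data and $n\ge3$.

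To state our version, write $\|\cdot\|_q$ for the norm of $L^q(M)$ and $\<f,\phi\>=\int f\phi\,dV$. Let $H^1$ be the completion of $C_0^\infty(M)$ in the norm $\|f\|_2+\|\nabla f\|_2$, and set
$$
Q(f,\phi)=\int\big(\nabla f\cdot\nabla\phi-\rho^2f\phi\big)\,dV,\qquad Q(f)=Q(f,f).
$$
A \emph{global solution} of \eqref{eq-nlw} is a function $u\in C(\R;L^2)$, bounded in $H^1\cap L^{p+1}$ on bounded time intervals, such that
\begin{equation}\label{eq-weak}
\<u(t),\phi\>=\ep\<u_0+tu_1,\phi\>+\int_0^t(t-s)\big[\<F(u(s)),\phi\>-Q(u(s),\phi)\big]\,ds
\end{equation}
for all $t\in\R$ and $\phi\in C_0^\infty(M)$. Thus $u$ satisfies the equation in the sense of distributions and takes the prescribed data.

\begin{thm}\label{thm-main}
Let $M=\Hn$ and $1<p\le1+4/(n-2)$, where any $p\in(1,\infty)$ is allowed if $n=2$. Assume \eqref{eq-F}. There is $\ep_0=\ep_0(n,p,A)>0$ such that, if $0<\ep\le\ep_0$ and
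\begin{equation}\label{eq-data}
Q(u_0)+\|u_1\|_2^2\le1,
\end{equation}
then \eqref{eq-nlw} has a global solution. It satisfies $\|\pt u\|_{L^\infty(\R;L^2)}\le2\ep$ and $Q(u(t))\le4\ep^2$ for all $t$.
\end{thm}

Any data in $C_0^\infty$ satisfy \eqref{eq-data} after a constant factor is absorbed into $\ep$. Hence Theorem \ref{thm-main} contains the theorem of Sire, Sogge and Wang in every dimension, including the endpoint $p=p_{\rm conf}$. It also allows larger powers and does not require $F$ to be homogeneous.

Conservation of energy is used in \cite[Theorem 1.1]{SSW} for operators with a spectral gap. For \eqref{eq-nlw} on $\Hn$ there is no gap, and $Q(f)$ does not control $\|f\|_2$. However, the potential energy only involves $\|f\|_{p+1}$, and $Q$ does control this norm:
\begin{equation}\label{eq-PS}
\|f\|_q\le S\,Q(f)^{1/2},\qquad 2<q<\infty,\quad (n-2)q\le2n.
\end{equation}
So small energy stays small. The $L^2$ norm then grows at most linearly in time, which is no obstacle to global existence.

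Both ingredients are known. On $\Hn$, \eqref{eq-PS} is the Poincar\'e--Sobolev inequality of Mancini and Sandeep \cite{MS}, a form of Maz'ya's inequality on the half-space \cite{Mazya}. We prove it in full, by an intrinsic version of Maz'ya's method of applying an $L^1$ inequality to a power of the function; compare Filippas, Tertikas and Tidblom \cite[Theorem C]{FTT}. The existence argument is the potential well method of Sattinger \cite{Sattinger}, with Galerkin approximation as in Lions \cite{Lions}. Inequality \eqref{eq-PS} has also been used for evolution equations on $\Hn$. Shen and Staffilani \cite{SS} obtain it from the Kunze--Stein phenomenon and use it, together with Strichartz and Morawetz estimates, for the defocusing case of \eqref{eq-nlw}. Banica and Duyckaerts \cite{BD} use the Poincar\'e--Sobolev inequality in a trapping argument for the Schr\"odinger equation. Our observation is that these ingredients alone prove the theorem, and that they can be arranged to need very little geometry. As a result, the proof also gives the following.

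\begin{thm}\label{thm-var}
Theorem \ref{thm-main} holds on every complete, simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvature $K\le-1$.
\end{thm}

Whether small data global existence holds for pinched negative curvature was asked at the end of \cite[\S5]{SSW}.\footnote{There $K\le-\kappa_0$, and we have rescaled to $\kappa_0=1$. The shift is printed there as $+\rho^2\kappa_0$. We read it as $-\rho^2\kappa_0$, the borderline value not covered by \cite[Corollary 1.2]{SSW}.} Sire, Sogge, Wang and Zhang \cite{SSWZ1,SSWZ2} treated non-trapping asymptotically hyperbolic manifolds under spectral assumptions. Theorem \ref{thm-var} answers the question for $p\le1+4/(n-2)$, with no lower bound on the curvature and no structure at infinity.

\medskip
\noindent{\bf Remark.} Like \cite[Theorem 1.4]{SSW}, our theorems assert existence. On $\Hn$, for the nonlinearities and powers of that theorem, the solution is also unique and therefore equals the one constructed in \cite{SSW}; see the Appendix. The iteration in \cite{SSW} shows in addition that $u\in L^{p+1}(\R_+\times\Hn)$, which our method does not give. We also do not address the separate results of \cite{SSW} on data of infinite energy or on powers above $1+4/(n-2)$.

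\subsubsection*{Outline}
We prove \eqref{eq-PS} in \S\ref{sec:sob} and Theorem \ref{thm-main} in \S\ref{sec:proof}. Beyond basic real and functional analysis, these sections use only the Euclidean $L^1$ Sobolev inequality and Rellich's theorem. Theorem \ref{thm-var} is proved in \S\ref{sec:var}. The Appendix concerns uniqueness and is not used elsewhere.

\section{Sobolev estimates at the bottom of the spectrum}\label{sec:sob}

We need two properties of $M=\Hn$. First, there is a smooth vector field $X$ with
\begin{equation}\label{eq-X}
|X|\le1,\qquad \dv X=2\rho.
\end{equation}
Second,
\begin{equation}\label{eq-L1}
\|h\|_{n/(n-1)}\le C_n\big(\|\nabla h\|_1+\|h\|_1\big),\qquad h\in C_0^1(M).
\end{equation}

To check them, use the half-space model $\{(x,y):x\in\R^{n-1},\ y>0\}$. Here $dV=y^{-n}dx\,dy$ and $|\nabla h|=y|\pa h|$, where $\pa$ is the Euclidean gradient. The unit field $X=-y\pa_y$ has divergence $y^n\pa_y(-y^{1-n})=n-1$, which is \eqref{eq-X}. The Euclidean inequality $\|v\|_{L^{n/(n-1)}(\R^n)}\le\|\pa v\|_{L^1(\R^n)}$, applied to $v=y^{1-n}h$, gives $\|h\|_{n/(n-1)}\le\|\nabla h\|_1+(n-1)\|h\|_1$, which is \eqref{eq-L1}.

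\begin{lem}[Poincar\'e--Sobolev inequality]\label{lem-PS}
Suppose that $M$ satisfies \eqref{eq-X} and \eqref{eq-L1}. Then $Q\ge0$, and \eqref{eq-PS} holds for all $f\in H^1$, with $S=S(n,q)$.
\end{lem}

\begin{proof}
By density we may take $0\ne f\in C_0^\infty(M)$. The divergence theorem gives
\begin{equation}\label{eq-ibp}
\int Xh\,dV=-2\rho\int h\,dV,\qquad h\in C_0^1(M).
\end{equation}
We use this identity twice. With $h=f^2$ it says that $\<Xf,f\>=-\rho\|f\|_2^2$. Expanding the squares and using $|X|\le1$, we get
\begin{equation}\label{eq-squares}
\begin{aligned}
\|Xf+\rho f\|_2^2&=\|Xf\|_2^2-\rho^2\|f\|_2^2\le Q(f),\\
\|\nabla f+\rho fX\|_2^2&=\|\nabla f\|_2^2-2\rho^2\|f\|_2^2+\rho^2\|fX\|_2^2\le Q(f).
\end{aligned}
\end{equation}

Now let $m=1+q/2>2$ and $h=|f|^m\in C_0^1(M)$. Then
\begin{align*}
Xh+m\rho h&=m|f|^{m-2}f\,(Xf+\rho f),\\
\nabla h+m\rho hX&=m|f|^{m-2}f\,(\nabla f+\rho fX).
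\end{align*}
Since $2(m-1)=q$, the Cauchy--Schwarz inequality and \eqref{eq-squares} bound the $L^1$ norm of each line by $I=m\|f\|_q^{m-1}Q(f)^{1/2}$. Integrate the first line using \eqref{eq-ibp}, and apply the triangle inequality to the second. This gives
$$
(m-2)\rho\|h\|_1\le I,\qquad \|\nabla h\|_1\le I+m\rho\|h\|_1.
$$
As $m>2$, both $\|h\|_1$ and $\|\nabla h\|_1$ are at most $CI$. By \eqref{eq-L1} and H\"older's inequality, $\|h\|_r\le CI$ for $1\le r\le n/(n-1)$. The exponent $r=q/m=2q/(q+2)$ lies in this range, because $q>2$ and $(n-2)q\le2n$. Therefore
$$
\|f\|_q^m=\|h\|_{q/m}\le Cm\|f\|_q^{m-1}Q(f)^{1/2},
$$
and we divide by $\|f\|_q^{m-1}$.
\end{proof}

\section{Global existence on hyperbolic space: proof of Theorem \ref{thm-main}}\label{sec:proof}

Let $q=p+1$, an exponent allowed in \eqref{eq-PS}, and let $G(u)=\int_0^uF(v)\,dv$. By \eqref{eq-F} and Lemma \ref{lem-PS},
\begin{equation}\label{eq-pot}
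2\int|G(f)|\,dV\le B\,Q(f)^{q/2},\qquad B=2AS^q/q.
\end{equation}
Since $q>2$, we can choose $\ep_0>0$ so that $B(2\ep)^q\le\ep^2$ for $0<\ep\le\ep_0$.

Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset C_0^\infty(M)$ such that $u_0,u_1\in V_1$ and $\bigcup_jV_j$ is dense in $H^1$. Let $v_j(t)\in V_j$ solve
\begin{equation}\label{eq-ode}
\<v_j'',\phi\>+Q(v_j,\phi)=\<F(v_j),\phi\>\quad\text{for all }\phi\in V_j,
\end{equation}
with $v_j(0)=\ep u_0$ and $v_j'(0)=\ep u_1$. In an $L^2$-orthonormal basis of $V_j$ this is a system of ordinary differential equations with $C^1$ right side, so it has a maximal solution.

We first bound $E_j(t)=\|v_j'(t)\|_2^2+Q(v_j(t))$. Taking $\phi=v_j'(t)$ in \eqref{eq-ode} shows that $E_j(t)-2\int G(v_j(t))\,dV$ is constant. Also $E_j(0)\le\ep^2$, by \eqref{eq-data}. So at any time when $E_j(t)\le4\ep^2$, \eqref{eq-pot} gives
$$
E_j(t)\le E_j(0)+BE_j(0)^{q/2}+BE_j(t)^{q/2}\le3\ep^2.
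$$
By continuity, $E_j\le3\ep^2$ on the whole interval of existence. Since $Q\ge0$, it follows that
\begin{equation}\label{eq-bounds}
\|v_j'(t)\|_2\le2\ep,\qquad Q(v_j(t))\le4\ep^2,\qquad \|v_j(t)\|_2\le\ep\|u_0\|_2+2\ep|t|.
\end{equation}
In particular $v_j$ exists for all $t\in\R$.

It remains to let $j\to\infty$. As $\|\nabla f\|_2^2=Q(f)+\rho^2\|f\|_2^2$, the $v_j$ are uniformly bounded in $H^1$ on bounded time intervals. They are also $2\ep$-Lipschitz in $t$ with values in $L^2$. By the theorems of Rellich and Arzel\`a--Ascoli and a diagonal argument, a subsequence converges to a function $u$ in $C([-T,T];L^2(\Omega))$, for every $T$ and every ball $\Omega\subset M$.

For each $t$ we then have $v_j(t)\rightharpoonup u(t)$ weakly in $H^1$. Thus $u$ is $2\ep$-Lipschitz with values in $L^2$, and it is bounded in $H^1\subset L^q$ on bounded time intervals. Moreover $Q(u(t))\le4\ep^2$, since a bounded nonnegative quadratic form is weakly lower semicontinuous. Next, $F(v_j(t))$ is bounded in $L^{q/p}$, uniformly in $j$ and $t$, by \eqref{eq-PS} and \eqref{eq-bounds}. It converges to $F(u(t))$ in measure on every ball. Since $q/p>1$, it converges to $F(u(t))$ weakly in $L^{q/p}$.

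Fix $\phi\in V_k$. Integrating \eqref{eq-ode} twice shows that $v_j$ satisfies \eqref{eq-weak} for this $\phi$ whenever $j\ge k$. By the weak convergence above and dominated convergence in $s$, so does $u$. Finally, $q/p$ is the exponent dual to $q$ and $H^1\subset L^q$, so both sides of \eqref{eq-weak} are continuous in $\phi\in H^1$. Hence \eqref{eq-weak} holds for all $\phi\in H^1$, and Theorem \ref{thm-main} is proved. \qed

\section{Variable curvature: proof of Theorem \ref{thm-var}}\label{sec:var}

The geometry of $\Hn$ entered only through \eqref{eq-X} and \eqref{eq-L1}, so it suffices to verify these. The second is classical: on a complete, simply connected $n$-manifold with $K\le0$,
$$
\|h\|_{n/(n-1)}\le C_n\|\nabla h\|_1,\qquad h\in C_0^1(M).
$$
See Hoffman and Spruck \cite{HS}, or \cite[Chapter 8]{Hebey}. The sharp constant is not needed.

For \eqref{eq-X}, fix a point $o\in M$. By the Cartan--Hadamard theorem, normal coordinates $x=r\omega$ at $o$ are global. Write
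$$
dV=\theta(x)\,dx=J(r,\omega)\,dr\,d\omega,\qquad J=r^{n-1}\theta(r\omega),
$$
where $\theta$ is smooth and positive. Since $K\le-1$, G\"unther's comparison theorem \cite[\S III.4]{Chavel} gives $\pa_rJ\ge(n-1)(\coth r)J\ge2\rho J$. Define
$$
X=a\,\pa_r,\qquad a(r,\omega)=\frac{2\rho}{J(r,\omega)}\int_0^rJ(s,\omega)\,ds.
$$
Integrating $2\rho J\le\pa_rJ$ shows that $0\le a\le1$, and $\dv X=J^{-1}\pa_r(aJ)=2\rho$. The field is smooth at $o$ as well, because
$$
X=\frac{2\rho}{\theta(x)}\Big(\int_0^1s^{n-1}\theta(sx)\,ds\Big)\sum_{i=1}^nx_i\pa_{x_i}.
$$
This proves \eqref{eq-X}, and with it Theorem \ref{thm-var}. \qed

\medskip
\noindent{\bf Remark.} On $\Hn$, this radial field is a multiple of the Morawetz field of Ionescu and Staffilani \cite{IS}. The inequality $Q\ge0$ in Lemma \ref{lem-PS} is McKean's theorem \cite{McKean}.

\section{Appendix: uniqueness}

We check here that, in the setting of \cite[Theorem 1.4]{SSW}, compactness produces the same solution as iteration. The argument is standard and local in time. Call $u\in L^{p+1}_{\rm loc}(\R\times\Hn)$ a \emph{forward solution} if it vanishes for $t<0$ and
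$$
(\pt^2-\Delta_g-\rho^2)u=F(u)+\ep u_0\,\delta'(t)+\ep u_1\,\delta(t)
$$
in the sense of distributions. The solution in Theorem \ref{thm-main} and the one constructed in \cite{SSW} both become forward solutions when set equal to zero for $t<0$.

\begin{prp}
Let $1<p\le p_{\rm conf}$, and assume \eqref{eq-F} and $|F'(u)|\le C|u|^{p-1}$. Then there is at most one forward solution.
\end{prp}

\begin{proof}
Let $q=p+1$. On $\R^{1+n}$, with coordinates $(\tau,\xi)$, put $\Box=\pa_\tau^2-\Delta_\xi$ and $\Sigma_T=[0,T]\times\R^n$. If $w$ vanishes for $\tau<1$, then
\begin{equation}\label{eq-Str}
\|w\|_{L^q(\Sigma_T)}\le C_T\|\Box w\|_{L^{q'}(\Sigma_T)},\qquad 2\le q\le\frac{2(n+1)}{n-1},
\end{equation}
with $C_T$ nondecreasing in $T$. The upper endpoint is Strichartz's original inequality \cite{Strichartz}. The case $q=2$ follows from Duhamel's formula and Plancherel's theorem, and the others follow by interpolation.

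Let $u,\tilde u$ be forward solutions. With polar coordinates $(r,\omega)$ on $\Hn$, identify $\R\times\Hn$ with the cone $\{\tau>|\xi|\}$ by $(\tau,\xi)=e^t(\cosh r,\omega\sinh r)$, as in \cite{Tataru}. Then
$$
\Box=e^{-(2+\rho)t}(\pt^2-\Delta_g-\rho^2)e^{\rho t}.
$$
The function $w=e^{-\rho t}(u-\tilde u)$ is supported in $\{\tau\ge(1+|\xi|^2)^{1/2}\}$, a set that meets each $\Sigma_T$ in a compact subset of the cone. Extended by zero, $w$ therefore lies in $L^q(\Sigma_T)$ and solves $\Box w=Ww$ on $\R^{1+n}$. Here $W$ is supported in the same set and $|W|\le C(|u|+|\tilde u|)^{p-1}$, so $W\in L^{q/(q-2)}(\Sigma_T)$.

Let $T_*$ be the supremum of the $T$ for which $w=0$ on $\Sigma_T$, and suppose that $T_*<\infty$. For $T>T_*$, \eqref{eq-Str} and H\"older's inequality give
$$
\|w\|_{L^q(\Sigma_T)}\le C_T\|W\|_{L^{q/(q-2)}(\Sigma_T\setminus\Sigma_{T_*})}\|w\|_{L^q(\Sigma_T)}.
$$
For $T$ close to $T_*$ this forces $w=0$ on $\Sigma_T$, a contradiction. Hence $u=\tilde u$.
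\end{proof}

\end{document}
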